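# Two-sided decoupling and nearly optimal tail bounds for permutation statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a permutation statistic of any order has the same even convex moments, up to a scaling that depends only on the order, as a decoupled and sign-randomized version of itself. For double-indexed statistics we give a deterministic functional of the kernel that bounds the tail from above and, at the cost of a factor $\log N$ in the exponent, from below. This sharpens the Bernstein inequality of Zou, Xu, Ding and Han, and yields inequalities of Bennett, Giné–Latała–Zinn and Hanson–Wright type.

## 1 Introduction

Throughout, $\pi$ is a uniformly random element of the group $\mathcal S_N$ of permutations of $[N]=\{1,\dots,N\}$. A real array $w$ defines the double-indexed permutation statistic (DIPS)
$$Q_w=\sum_{i,j\in[N]}w(i,j,\pi(i),\pi(j)).$$
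Call $w$ *degenerate* if summing over any one index gives zero. For such $w$ and $N\ge20$, Zou, Xu, Ding and Han (2026, Theorem 2.3) proved that
$$\mathrm P(Q_w-\mathrm EQ_w\ge t)\le\exp\Big(-\frac{t^2}{400000V+10800Bt}\Big).\tag{1.1}$$
Here, with $\xi$ the double centering of the matrix $[w(i,i,k,k)]_{i,k}$,
$$B=\max_{\sigma\in\mathcal S_N}\big\|[w(i,j,\sigma(i),\sigma(j))]_{i,j}\big\|_{\sf op},\qquad V=\frac{\|\xi\|_{\sf F}^2}{N}+\frac1{N^2}\sum_{i\ne j,\,k\ne\ell}w(i,j,k,\ell)^2 .$$

The parameter $B$ involves all $N$ values of the worst permutation, although an event of probability $e^{-p}$ can force only about $p$ values. As a result, the exponent in (1.1) can be too small by a power of $N$. We construct a functional $\Lambda_p$ of $w$ such that, for every array and every integer $p\ge1$,
$$\mathrm P\big(|Q_w-\mathrm EQ_w|>K\Lambda_p\big)\le e^{-p},\qquad \mathrm P\big(|Q_w-\mathrm EQ_w|\ge\Lambda_p/K\big)\ge e^{-Kp\log N}.$$
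The first inequality implies (1.1) up to the values of the constants. The second shows that, for no array, can the exponent be improved by more than a logarithmic factor.

Decoupling replaces the several occurrences of $\pi$ by independent permutations, and randomization inserts independent multipliers. For U-statistics both operations cost only constants, in both directions (de la Peña and Giné, 1999). For DIPS, Zou et al. obtained one-sided comparisons of exponential moments, with a variance-dependent prefactor and a kernel recentered on random blocks. We prove two-sided comparisons with no correction term, for all orders and for vector-valued kernels.

### 1.1 Motivation

DIPS include rank correlations and the statistics of graph-based tests. Their normal approximation was studied by Zhao et al. (1997) and Barbour and Chen (2005). Liu, Shao and Xu (2026) obtained Cramér-type moderate deviations under boundedness conditions. Besides (1.1), there are concentration bounds for multilinear forms in a sample (Sambale and Sinulis, 2022) and for low-degree functions on $\mathcal S_N$ (Dubail, 2024). A Bennett inequality is known in the single-indexed case (Polaczyk, 2023). We know of no general lower tail bound for DIPS.

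For independent variables, the benchmarks are the inequalities of Giné, Latała and Zinn (2000) and Adamczak (2006), which are optimal up to logarithmic factors. Two-sided estimates for chaoses (Latała, 1999; Meller, 2026) require regular moment growth, which the entries of a permutation matrix do not have. The form of $\Lambda_p$ is modeled on Latała's estimate for Rademacher chaos.

Our proofs borrow several ideas.

- Random coloring is the classical decoupling device, and random splitting also appears in Zou et al.
- Couplings of $\mathcal S_N$ with a product space were used by Filmus et al. (2020) and Keevash and Lifshitz (2023).
- Our upper tail bound adapts the "pinning" argument of Montanari (2008) and Raghavendra and Tan (2012), in which revealing a random set of coordinates makes the others nearly pairwise independent.

We first give two applications. Section 2 states the main results, and Sections 3 and 4 prove them. The letters $K$ and $c$ denote positive universal constants that may change from line to line, and $\lesssim$, $\asymp$ hide such constants.

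### 1.2 Generalized combinatorial quadratic forms

For $N\times N$ matrices $\mathbf C$ and $\mathbf A$, let $Q_{\sf QF}=\sum_{i,j}c_{ij}a_{\pi(i)\pi(j)}$ and $\mathbf A^\sigma=[a_{\sigma(i)\sigma(j)}]$. Let $\kappa_p$ be the maximum of $\mathbf x^\top(\mathbf C\circ\mathbf A^\sigma)\mathbf y$ over $\sigma\in\mathcal S_N$ and over vectors $\mathbf x,\mathbf y\in\{0,\pm1\}^N$ with at most $p$ nonzero entries each. Here $\circ$ is the entrywise product.

**Theorem 1.1 (A Hanson–Wright-type inequality).** *Let $N\ge3$, let $\mathbf C$ have zero row and column sums, and let $|a_{ij}|\le1$. For every integer $p\ge1$,*
$$\mathrm P\Big(|Q_{\sf QF}-\mathrm EQ_{\sf QF}|>K\big(\sqrt p\,\|\mathbf C\|_{\sf F}+p\|\mathbf C\|_{\sf op}+\kappa_p\big)\Big)\le e^{-p}.$$

Theorem 1.1(i) of Zou et al. corresponds to replacing $\kappa_p$ by its upper bound $p\max_\sigma\|\mathbf C\circ\mathbf A^\sigma\|_{\sf op}$. They remarked that such a term seems necessary. The next example shows that $\kappa_p$ can be much smaller, but cannot be dropped.

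### 1.3 An example in nonparametric statistics

**Example 1.1 (Graph correlation).** Let $N\equiv1\pmod 4$ be prime, and let $c_{ij}=a_{ij}$ be the Legendre symbol of $i-j$. Then $(N(N-1)+Q_{\sf QF})/8$ counts the edges common to the Paley graph and a random relabeling of it, which is the statistic of Friedman and Rafsky (1983).

Here $\mathrm EQ_{\sf QF}=0$, $V\asymp N^2$ and $B=N-1$. So (1.1) gives $\exp(-ct/N)$ for $t\ge N$. Since $\|\mathbf C\|_{\sf op}=\sqrt N$ and $\kappa_p\le p^2$, Theorem 1.1 gives
$$\mathrm P(|Q_{\sf QF}|>t)\le2\exp\big(-c\min\{t^2/N^2,\sqrt t\}\big).$$
At $t=N^{4/3}$ the exponent rises from $N^{1/3}$ to $N^{2/3}$.

In the notation of Section 2, the kernel $c_{ij}a_{k\ell}$ is canonical and has operator norm $N$. Hence $p(p-1)\le\Lambda_p\le\Lambda_p(L)\lesssim L^2N\sqrt p+p^2$ for $p\le N$. Theorem 2.2 with $p\asymp\sqrt t$ and $L^2\asymp t^{3/4}/N$ then gives, for fixed $\epsilon>0$ and large $N$,
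$$-\log\mathrm P(|Q_{\sf QF}|>t)\asymp_\epsilon\sqrt t\,\log N,\qquad N^{4/3+\epsilon}\le t\le cN^2 .$$
Without $\kappa_p$, Theorem 1.1 would give the false bound $\exp(-cN^{3/2})$ at the top of this range.

## 2 Main results

Call the elements of $\Omega=[N]^2$ *cells*, and its rows and columns *lines*. A *matching* is a set of cells with no two on a line.

A *kernel of order $m$* is a map $w$ from $\Omega^m$ to a finite-dimensional real vector space. For $u^1,\dots,u^m\in\mathbb R^\Omega$ write
$$w[u^1,\dots,u^m]=\sum_{x_1,\dots,x_m\in\Omega}w(x_1,\dots,x_m)\,u^1(x_1)\cdots u^m(x_m),\qquad Q_w=w[P_\pi,\dots,P_\pi],$$
where $P_\pi$ is the permutation matrix. For $m=2$ we identify $w((i,k),(j,\ell))$ with $w(i,j,k,\ell)$. Norms of a real kernel of order two refer to the corresponding $N^2\times N^2$ matrix, and $\|\cdot\|_\infty$ is the largest absolute entry.

A kernel is *off-diagonal* if it vanishes whenever two of its arguments share a line. It is *degenerate* if its sum over any one of its $2m$ indices vanishes. It is *canonical* if it is off-diagonal, degenerate and symmetric in its $m$ cells. By Lemma 3.1, there are unique canonical kernels $d_s$ of order $s$ such that
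$$F:=Q_w-\mathrm EQ_w=Q_{d_1}+\dots+Q_{d_m}.\tag{2.1}$$
Let $X^1,X^2,\dots$ be independent uniformly random *signed* permutation matrices. For $d$ of order $s$, put $Z_d=d[X^1,\dots,X^s]$.

**Theorem 2.1 (Two-sided decoupling and randomization).** *Let $Z=Z_{d_1}+\dots+Z_{d_m}$, with the summands taken independent. There is $K_m$, depending only on $m$, such that for all $N$, all $w$ and every even convex function $\varphi$,*
$$\mathrm E\varphi(Z/K_m)\le\mathrm E\varphi(F)\le\mathrm E\varphi(K_mZ).$$

Applying the case $m=1$ to one argument at a time shows that the theorem also holds with unsigned independent permutation matrices.

Now let $w$ be real and of order two, and write (2.1) as $F=Q_b+Q_d$. For an integer $p\ge1$, let $\mathcal M_p$ be the set of $\{0,\pm1\}$-valued arrays supported on a matching of at most $p$ cells. Let
$$\mathcal G_p=\{u\in\mathbb R^\Omega:\|u\|_\infty\le1/N,\ \|u\|_{\sf F}^2\le p/N\},\qquad V_p=\min_R\frac1{N^2}\sum_{x,y\notin R}d(x,y)^2,$$
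where $R$ runs over unions of at most $6p$ lines. For $L\ge1$ put $\mathcal U=L\mathcal G_p\cup\mathcal M_p$ and
$$\Lambda_p(L)=\max_{u\in\mathcal U}b[u]+\max_{u,v\in\mathcal U}d[u,v]+L^2\sqrt{pV_p},\qquad\Lambda_p=\Lambda_p(1).$$
The set $\mathcal M_p$ corresponds to forcing $p$ values of the permutation, and $\mathcal G_p$ to biasing all values slightly.

**Theorem 2.2.** *For every DIPS with $N\ge2$, every integer $p\ge1$ and every $L\ge1$:*

1. *$\|F\|_{p\log(eL)}\le K\Lambda_p(L)$ and $\mathrm P(|F|>K\Lambda_p(L))\le(eL)^{-p}$;*
2. *$\mathrm P(|F|\ge\Lambda_p/K)\ge N^{-Kp}$.*

The parameter $L$ gives a Bennett-type refinement. When $\Lambda_p(N^\epsilon)\lesssim\Lambda_p$, the two exponents match up to a constant depending on $\epsilon$.

We do not determine the exponent to within a constant for every kernel, and $\Lambda_p$ alone cannot do so. Example 1.1 attains part 2. Part 1 is attained, for $p\le cN$, by the hypergeometric statistic with $d=0$ and $b(i,k)=s_is_k$ for balanced signs $s_i$, where $\Lambda_p\asymp\sqrt{pN}$. We have also not optimized numerical constants.

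Let $\rho(d)$ be $N^{-1/2}$ times the largest Euclidean norm of a row or column of the matrix $[d(x,y)]$.

**Corollary 2.1.** *Let $N\ge3$ and $\varsigma^2=\operatorname{Var}(Q_w)$.*

1. *For every $w$,*
$$\Lambda_p\lesssim\varsigma\sqrt p+p\big(\|b\|_\infty+\|d\|_{\sf op}/N\big)+p^{3/2}\rho(d)+p^2\|d\|_\infty.$$
2. *If $w$ is degenerate, then $\varsigma^2\lesssim V$ and $\Lambda_p\lesssim\varsigma\sqrt p+pB$. Consequently $\mathrm P(F\ge t)\le\exp\{-ct^2/(\varsigma^2+Bt)\}$ for $t>0$.*

Part 1 is the permutation analogue of the Giné–Latała–Zinn inequality, and it extends to all orders. Let $I\subseteq[m]$ and let $\mathcal J$ be a partition of $I$. Write $\|d\|_{I,\mathcal J}$ for the maximum of
$$\sum_{x_I}d(x_1,\dots,x_m)\prod_{J\in\mathcal J}u^J(x_J)$$
over the cells $x_{I^c}$ and over unit vectors $u^J\in\mathbb R^{\Omega^J}$. For $I=\emptyset$ take $\|d\|_\infty$.

**Corollary 2.2.** *For a real canonical kernel $d$ of order $m$ and $p\ge2$,*
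$$\|Q_d\|_p\le K_m\sum_{I\subseteq[m]}\sum_{\mathcal J}p^{\,m-|I|+|\mathcal J|/2}N^{-|I|/2}\|d\|_{I,\mathcal J}.$$

## 3 Proofs of the main results

Write $X,Y$ for $X^1,X^2$. The $i$th row of $X$ is $X_i$, and $X_H$ is $X$ with the entries outside a set of cells $H$ set to zero.

The permanent inequality of Carlen, Lieb and Loss (2006) states that $\mathrm E\prod_if_i(\pi(i))\le\prod_i\|f_i(\pi(i))\|_2$ for $f_i\ge0$. Averaging over the signs first gives
$$\mathrm E\prod_if_i(X_i)\le\prod_i\|f_i(X_i)\|_2.\tag{3.1}$$

We also use a coloring identity. Color the lines independently and uniformly with $m$ colors. Let $\hat u^r$ be the restriction of $u^r$ to the cells whose row and column both have color $r$. The arrays $\hat u^r$ occupy disjoint sets of lines, and for off-diagonal $d$,
$$d[u^1,\dots,u^m]=m^{2m}\,\mathrm E\,d[\hat u^1,\dots,\hat u^m].\tag{3.2}$$

### 3.1 Auxiliary lemmas

**Lemma 3.1.** *The decomposition (2.1) exists and is unique. The kernel $d_m$ is the orthogonal projection of $w$, coordinate by coordinate, onto the canonical kernels.*

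In the next two lemmas, $p$ and $L$ are fixed and $\lambda=2+\frac12\log L$. Let $\|\cdot\|_{\mathcal U}$ be the norm whose unit ball is the convex hull of $\mathcal U$, and let $\Gamma(d)=\max_{u,v\in\mathcal U}d[u,v]$. Setting entries to zero does not increase $\|\cdot\|_{\mathcal U}$. A signed matching with $n$ cells has norm at most $1+n/p$.

**Lemma 3.2.** *Let $X$ be a uniform signed permutation matrix on a square subgrid of side at least $N/2$. Let $\nu$ have density at most $e^h$ with respect to the law of $X$, and let $H=\{x:\nu(X(x)\ne0)>e^4L/N\}$. Then*
$$\big(\mathrm E_\nu\|X_H\|_{\mathcal U}^2\big)^{1/2}+\|\mathrm E_\nu X\|_{\mathcal U}\lesssim1+\frac h{p\lambda},\qquad\sum_i\mathrm{KL}(\nu_i\,\|\,\mathrm{unif})\le2h,$$
*where $\nu_i$ is the law of $X_i$ under $\nu$ and $\mathrm{KL}$ is relative entropy.*

**Lemma 3.3.** *For arbitrary real kernels $b,d$ of orders one and two, and $1\le q\le4p\lambda$,*
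$$\|b[X]\|_q\lesssim\max_{u\in\mathcal U}b[u],\qquad\|d[X,Y]\|_q\lesssim\Gamma(d)+L^2\sqrt p\,\|d\|_{\sf F}/N+p\|d\|_\infty.$$

For $L=1$, the definitions give
$$\max_{u\in\mathcal U}b[u]\le\sqrt{p/N}\,\|b\|_{\sf F}+p\|b\|_\infty,\qquad\Gamma(d)\le p\|d\|_{\sf op}/N+p^{3/2}\rho(d)+p^2\|d\|_\infty.\tag{3.3}$$
Also $\|b[X]\|_2^2=\|b\|_{\sf F}^2/N$ and $\|d[X,Y]\|_2^2=\|d\|_{\sf F}^2/N^2$. Lemma 3.3 with $p=L=1$ therefore yields
$$\|b[X]\|_4\lesssim\|b[X]\|_2+\|b\|_\infty,\qquad\|d[X,Y]\|_4\lesssim\|d[X,Y]\|_2+\rho(d)+\|d\|_\infty.\tag{3.4}$$

Let $\Pi$ be the orthogonal projection onto the $N\times N$ matrices with zero diagonal and zero line sums. On symmetric matrices this is the U-centering of Székely and Rizzo (2014).

**Lemma 3.4.** *Let $N\ge3$. If $r_i$, $c_j$ and $s$ are the row, column and total sums of the off-diagonal entries of a matrix $M$, then*
$$(\Pi M)_{ij}=\mathbf 1_{i\ne j}\Big(M_{ij}-\frac{(N-1)(r_i+c_j)+c_i+r_j}{N(N-2)}+\frac s{(N-1)(N-2)}\Big).\tag{3.5}$$
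*For a DIPS, $d$ is obtained from $w$ by applying $\Pi$ to $(i,j)$ and to $(k,\ell)$ and then symmetrizing. If $w$ is degenerate, then $b=\frac N{N-2}\xi$.*

### 3.2 Proof of Theorem 2.1

For an even convex $\psi$ with $\psi(0)=0$, let $\|W\|=\inf\{t>0:\mathrm E\psi(W/t)\le1\}$. This seminorm depends only on the law of $W$. It does not increase under conditional expectation or under multiplication by a random scalar in $[-1,1]$. If it is at most $t$ for each of several laws, it is at most $t$ for their mixtures.

We prove that $\|F\|\asymp\sum_s\|Z_{d_s}\|$, where in this subsection constants depend on $m$. Since $\|Z_{d_s}\|\le\|Z\|\le\sum_s\|Z_{d_s}\|$, the theorem follows by taking for $\psi$ the positive multiples of $\varphi-\varphi(0)$.

In Steps 1–4, $d$ is canonical of order $m$, $N\ge N_0:=8m(2m)^{2m}$, and $n=\lfloor N/N_0\rfloor$.

**Step 1: Small disjoint matchings.** Let $(i_t)$ and $(k_t)$ be independent uniform orderings of $[N]$, so that $\pi(i_t)=k_t$ defines a uniform permutation. Let $(\varepsilon_t)$ be independent signs. For disjoint sets $T_1,\dots,T_m\subset[N]$ of sizes $n_r\le n$, put
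$$M_r=\sum_{t\in T_r}\delta_{(i_t,k_t)},\qquad M_r^\varepsilon=\sum_{t\in T_r}\varepsilon_t\delta_{(i_t,k_t)}.$$
Abbreviate $d[M]=d[M_1,\dots,M_m]$. Let $U$ and $U^\varepsilon$ be the maxima of $\|d[M]\|$ and $\|d[M^\varepsilon]\|$ over the sizes $n_r$.

Suppose $A_1,\dots,A_m$ are random matchings with at most $n$ cells each, whose joint law is invariant under permutations of the rows and of the columns. Let $A^\varepsilon$ be obtained by attaching independent signs. Then
$$\|d[A]\|\le m^{2m}U,\qquad\|d[A^\varepsilon]\|\le m^{2m}U^\varepsilon.\tag{3.6}$$
This follows from (3.2). The matchings $\hat A_r$ are line-disjoint with an invariant law, so given their sizes they are distributed as the $M_r$.

Cut $P_\pi$, or each $X^r$, at random into $\lceil N/n\rceil$ pieces of at most $n$ cells. Multilinearity and (3.6) give
$$\|Q_d\|\lesssim U,\qquad\|Z_d\|\lesssim U^\varepsilon.\tag{3.7}$$

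Conversely, the number of cells of $\hat X^r$ is binomial with parameters $N$ and $m^{-2}$. By Chebyshev's inequality, all these numbers are at least $n$ with probability at least $1/2$. On this event keep $n_r$ randomly chosen cells of each $\hat X^r$, and otherwise keep none. Averaging $Z_d$ over the discarded signs produces $d[M^\varepsilon]$ times an independent Bernoulli variable of mean at least $1/2$. Hence
$$U^\varepsilon\le2\|Z_d\|.\tag{3.8}$$

**Step 2: Averaging over partners.** Let $T=\bigcup_r T_r$, and give the elements $t\in T$ distinct partners $t'\notin T$. Put $I=\{i_t:t\in T\}$ and $\mathcal F=\sigma(i_t,k_t,\varepsilon_t:t\in T)$.

For $S,S'\subseteq[m]$, form $M^{S,S'}$ from $M$ as follows. In $M_r$, replace each $i_t$ by $i_{t'}$ if $r\in S$, and each $k_t$ by $k_{t'}$ if $r\in S'$. Define $M^{S,S',\varepsilon}$ likewise, keeping the signs $\varepsilon_t$.

Given $\mathcal F$, partner rows are sampled without replacement from $I^c$. Since $d$ is off-diagonal, a sum over $s$ distinct row indices in $I^c$ equals the unrestricted sum over $(I^c)^s$. Since $d$ is degenerate, this is $(-1)^s$ times the sum over $I^s$. So averaging over $s$ partner rows is the same as averaging over $s$ independent uniform elements of $I$ and multiplying by
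$$\gamma_s=\frac{(-|T|)^s}{(N-|T|)(N-|T|-1)\cdots(N-|T|-s+1)}.$$
We have $\gamma_0=1$ and $|\gamma_s|\le2mn/N\le\frac14(2m)^{-2m}$ for $1\le s\le m$. The same holds for columns. Therefore
$$\mathrm E\big[d[M^{S,S'}]\mid\mathcal F\big]=\gamma_{|S|}\gamma_{|S'|}\,\mathrm E\big[d[A]\mid\mathcal F\big].$$
Here $A_r$ is $M_r$ with its rows resampled without replacement from $I$ when $r\in S$, and its columns resampled similarly when $r\in S'$, all independently. The same identity holds with signs. Now (3.6) gives
$$\sum_{(S,S')\ne(\emptyset,\emptyset)}\big\|\mathrm E[d[M^{S,S'}]\mid\mathcal F]\big\|\le\frac U4,\qquad\sum_{(S,S')\ne(\emptyset,\emptyset)}\big\|\mathrm E[d[M^{S,S',\varepsilon}]\mid\mathcal F]\big\|\le\frac{U^\varepsilon}4.\tag{3.9}$$

**Step 3: The upper bound.** Let $M'=M^{[m],[m]}$. Then
$$d[M_1-M_1',\dots,M_m-M_m']=\sum_S(-1)^{|S|}d[M^{S,S}].$$
Exchanging a cell with its partner preserves the joint law. So the left side has the law of $\sum_S(-1)^{|S|}d[M^{S,S,\varepsilon}]$, whose terms are each distributed as $\pm d[M^\varepsilon]$. Conditioning on $\mathcal F$ and using (3.9), we get $U\le2^mU^\varepsilon+U/4$. With (3.7) and (3.8), this gives $\|Q_d\|\lesssim\|Z_d\|$.

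**Step 4: The lower bound.** Let $f(P_\pi)=Q_d+g(P_\pi)$, where $g$ is a polynomial of degree less than $m$. Put
$$W_r=\sum_{t\in T_r}\varepsilon_t(\delta_{i_t}-\delta_{i_{t'}})\otimes(\delta_{k_t}-\delta_{k_{t'}}).$$
Exchange $k_t$ and $k_{t'}$ whenever $\varepsilon_t=-1$. This produces a uniform permutation matrix of the form $P_0+\frac12\sum_rW_r$, where $P_0$ does not depend on the signs. Thus, for each $\eta\in\{\pm1\}^m$, the variable $f(P_0+\frac12\sum_r\eta_rW_r)$ has the law of $f(P_\pi)$.

Multiply by $\eta_1\cdots\eta_m$ and average over $\eta$. Only $m!\,2^{-m}d[W]$ survives, so $\|d[W]\|\le2^m\|f\|$. On the other hand,
$$d[W]=\sum_{S,S'}(-1)^{|S|+|S'|}d[M^{S,S',\varepsilon}].$$
Conditioning on $\mathcal F$ and using (3.9) gives $U^\varepsilon\le2^m\|f\|+U^\varepsilon/4$. By (3.7), $\|Z_d\|\lesssim\|f\|$.

**Step 5: Conclusion.** Let $N\ge N_0$. Step 3, applied at each order, gives $\|F\|\lesssim\sum_s\|Z_{d_s}\|$. Steps 3 and 4 give $\|Q_{d_m}\|\lesssim\|Z_{d_m}\|\lesssim\|F\|$. Subtracting $Q_{d_m}$ and inducting on $m$ gives the reverse inequality.

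Let $N<N_0$. By uniqueness in Lemma 3.1, every entry of $d_s$ equals $\mathrm E[Fg]$ for a scalar function $g$ bounded in terms of $m$. Also
$$d_s(x_1,\dots,x_s)=N^s\,\mathrm E\big[Z_{d_s}X^1(x_1)\cdots X^s(x_s)\big].$$
So $\|F\|$ and $\sum_s\|Z_{d_s}\|$ are both comparable to the largest seminorm of an entry of $d_1,\dots,d_m$. ∎

### 3.3 Proof of Theorem 2.2

Write $\Gamma=\Gamma(d)$.

**Step 1: Removing large entries.** We claim that there is a union $R_1$ of fewer than $4p$ lines such that $|d(x,y)|\le\Gamma/p$ for all $x,y\notin R_1$.

Greedily choose pairs $(x_t,y_t)$ with $|d(x_t,y_t)|>\Gamma/p$, each avoiding the lines of the earlier pairs. Suppose $p$ pairs can be chosen. With independent signs $\varepsilon_t$, the arrays
$$u=\sum_t\varepsilon_t\delta_{x_t},\qquad v=\sum_t\varepsilon_t\operatorname{sgn}(d(x_t,y_t))\,\delta_{y_t}$$
lie in $\mathcal M_p$ and satisfy $\mathrm E\,d[u,v]>\Gamma$. This is impossible, so the lines used by the chosen pairs form $R_1$.

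**Step 2: Proof of part 1.** Let $R$ be the union of $R_1$ and a minimizer in the definition of $V_p$. Let $q=p\log(eL)\le2p\lambda$, and write
$$Z_d=d[X_R,Y]+d[X_{R^c},Y_R]+d[X_{R^c},Y_{R^c}].$$
The arrays $X_R$ and $Y_R$ have at most $10p$ nonzero entries. Apply the linear bound of Lemma 3.3 conditionally on $X$ for the first term, and on $Y$ for the second. Both terms then have $L_q$ norm $\lesssim\Gamma$. The bilinear bound, applied to $d$ restricted to $R^c\times R^c$, bounds the third term by $K(\Gamma+L^2\sqrt{pV_p})$.

Together with the linear bound for $Z_b$ and Theorem 2.1, this gives $\|F\|_q\lesssim\Lambda_p(L)$. Markov's inequality gives the tail bound.

**Step 3: Changes of measure.** From now on $L=1$. Let $T$ be the maximum of $\mathrm E[|Z_b|g]$ and $\mathrm E[|Z_d|g]$ over probability densities $g$ with $\|g\|_2\le D:=(4N)^p$. We will show that $\Lambda_p\lesssim T$.

Each $u\in\mathcal U$ equals $\mathrm E[Xg]$ for a density with $\|g\|_2\le\sqrt D$:

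- For $u\in\mathcal M_p$, condition on $X$ agreeing with $u$ on the support of $u$. This event has probability at least $(2N)^{-p}$.
- For $u\in\mathcal G_p$, take $g=\prod_i(1+N\langle u_i,X_i\rangle)$. By (3.1), $\mathrm Eg^2=\mathrm E\prod_i(1+N^2u(i,\pi(i))^2)\le e^{3p/2}$.

Using products of such densities, we get $\max_{\mathcal U}b[u]\le T$ and $\Gamma\le T$.

Next let $R$ be any set of cells. Let $H_1,\dots,H_p$ be disjoint sets of cells, and let $\{x_1,\dots,x_p\}$ be a matching. Then
$$\sum_t\mathrm E\big|d[X_{H_t},Y_{R^c}]\big|\le T,\qquad\sum_t\mathrm E\big|d[\delta_{x_t},Y_{R^c}]\big|\le T.\tag{3.10}$$
To see this, put $W_t=d[X_{H_t},Y_{R^c}]$ and $g=\prod_t(1+\operatorname{sgn}W_t)\le2^p$. Given $Y$ and the support of $X$, the $W_t$ are independent and symmetric. Also $g$ does not involve the signs of $Y_R$, or those of $X$ outside $\bigcup_t H_t$. So $\mathrm Eg=1$ and $\mathrm E[Z_dg]=\sum_t\mathrm E|W_t|$.

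For the second inequality, take $H_t=\{x_t\}$ and also condition on all the $x_t$ being occupied. That event has probability at least $N^{-p}$.

**Step 4: The trimmed variance.** We use Hölder's inequality in the form $\|W\|_1\ge\|W\|_2^3/\|W\|_4^2$.

For $x\notin R_1$, let $\rho_x=\|d[\delta_x,Y_{R_1^c}]\|_2$. If $\rho_x\ge T/p$, then Step 1 and (3.4) give $\mathrm E|d[\delta_x,Y_{R_1^c}]|\ge c\rho_x$. By (3.10), for a suitable universal $K_1\ge1$, the cells with $\rho_x>K_1T/p$ contain no matching of size $p$. They are therefore covered by fewer than $2p$ lines. Add these lines to $R_1$ to obtain $R$, and put
$$v=N^{-2}\sum_{x,y\notin R}d(x,y)^2\ge V_p.$$

Suppose $pv>4K_1^2T^2$. Each cell $x\notin R$ contributes at most $\rho_x^2/N<v/(4p)$ to $v$. So $R^c$ splits into sets $H_1,\dots,H_p$ that each contribute at least $v/(2p)$.

Consider the restriction of $d$ to $H_t\times R^c$. Since $d$ is symmetric, both its $\rho$ and its largest entry are at most $K_1T/p\le\sqrt{v/(4p)}$. By (3.4), $\mathrm E|d[X_{H_t},Y_{R^c}]|\ge c\sqrt{v/p}$, and (3.10) gives $\sqrt{pv}\lesssim T$.

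In either case $\sqrt{pV_p}\lesssim T$, so $\Lambda_p\lesssim T$.

**Step 5: Proof of part 2.** We may assume $T>0$. Let $W\in\{Z_b,Z_d\}$ attain $T$. Apply the Cauchy–Schwarz inequality, and then Jensen's inequality and Theorem 2.1 with $\varphi(t)=(|t|-T/2)_+^2$:
$$\frac T2\le D\,\|(|W|-T/2)_+\|_2\le D\,\|(K|F|-T/2)_+\|_2\le DK\|F\|_\infty\,\mathrm P\big(|F|>T/(2K)\big)^{1/2}.$$
Finally, $\|F\|_\infty\le N\|b\|_\infty+N^2\|d\|_\infty\le2N^2T$. So the probability is at least $(4DKN^2)^{-2}$, which proves part 2. ∎

### 3.4 Proof of Corollary 2.1

Theorem 2.1 with $\varphi(t)=t^2$ gives $\varsigma^2\asymp\|b\|_{\sf F}^2/N+\|d\|_{\sf F}^2/N^2$. Part 1 now follows from (3.3).

For part 2, let $w^\circ$ be the off-diagonal part of $w$. Lemma 3.4 gives $\|d\|_{\sf F}\le\|w^\circ\|_{\sf F}$, $\|b\|_{\sf F}\le3\|\xi\|_{\sf F}$ and $\|b\|_\infty\le12B$. So $\varsigma^2\lesssim V$, and it remains to prove $\Gamma(d)\lesssim pB$.

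For a kernel $f$ of order two, let $\beta(f)$ be the maximum of $f[u,v]$ over unit vectors $u,v$ that are each supported on a matching. Every $u\in\mathcal G_p\cup\mathcal M_p$ is the mean of a random array supported on a matching, with expected squared norm at most $p$. For $u\in\mathcal G_p$, use $Nu\circ P_\pi$. Hence $\Gamma(d)\le p\beta(d)$.

Two line-disjoint matchings lie in a single permutation, so (3.2) gives $\beta(w^\circ)\le16B$. Now apply (3.5) to the pair $(i,j)$ of an off-diagonal kernel $f$, and consider the terms in turn.

- The terms $r_i/N$, $c_j/N$ and $s/N^2$ are averages of relabelings of $f$, so they do not increase $\beta$.
- The term $(c_i+r_j)/(N(N-2))$ has entries $O(\beta(f)/N)$, so it contributes $O(\beta(f))$.
- The factor $\mathbf 1_{i\ne j}$ at most doubles $\beta$.

The same holds for the pair $(k,\ell)$, and symmetrizing does not increase $\beta$. Thus $\beta(d)\lesssim B$.

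The tail bound follows from Theorem 2.2 when $t^2/(\varsigma^2+Bt)$ exceeds a large constant. Otherwise it follows from Cantelli's inequality $\mathrm P(F\ge t)\le\varsigma^2/(\varsigma^2+t^2)$. ∎

### 3.5 Proof of Corollary 2.2

Let $\tilde X$ have independent rows, each with a single random sign in a uniform column. Delete every entry that shares its column with another. Complete what remains, uniformly at random, to a signed permutation matrix $X$.

By symmetry, $X$ is uniform and $\mathrm E[\tilde X\mid X]=(1-1/N)^{N-1}X$. With independent copies of this coupling, Jensen's inequality gives
$$\|Z_d\|_p\le e^m\|d[\tilde X^1,\dots,\tilde X^m]\|_p.$$
The right side involves a completely degenerate decoupled U-statistic $\sum_{\mathbf i}h_{\mathbf i}$ in the independent rows. For such a statistic and $p\ge2$, Adamczak (2006, Theorem 6) proved that
$$\Big\|\sum_{\mathbf i}h_{\mathbf i}\Big\|_p\le K_m\sum_{I\subseteq[m]}\sum_{\mathcal J}p^{\,m-|I|+|\mathcal J|/2}\Big\|\max_{\mathbf i_{I^c}}\|(h_{\mathbf i})_{\mathbf i_I}\|_{\mathcal J}\Big\|_p.$$
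Here $\|(h_{\mathbf i})_{\mathbf i_I}\|_{\mathcal J}$ is the supremum of $|\mathrm E_I\sum_{\mathbf i_I}h_{\mathbf i}\prod_{J\in\mathcal J}f^J_{\mathbf i_J}|$. The expectation $\mathrm E_I$ integrates the variables indexed by $I$, and $f^J_{\mathbf i_J}$ is a function of those indexed by $J$, with $\sum_{\mathbf i_J}\mathrm E(f^J_{\mathbf i_J})^2\le1$.

Each cell is occupied with probability $1/N$, so this supremum is at most $N^{-|I|/2}\|d\|_{I,\mathcal J}$. Theorem 2.1 completes the proof. ∎

### 3.6 Proof of Theorem 1.1

Doubly centering $\mathbf A$ changes neither $Q_{\sf QF}$ nor $\Pi\mathbf A$, and it makes the kernel degenerate. By Lemma 3.4, $\|b\|_{\sf F}\lesssim\sqrt N\|\mathbf C\|_{\sf F}$ and $\|b\|_\infty\lesssim\|\mathbf C\|_{\sf op}$. Moreover, $d$ is the symmetrization of $f(i,j,k,\ell)=c'_{ij}a'_{k\ell}$, where $\mathbf C'=\Pi\mathbf C$ and $\mathbf A'=\Pi\mathbf A$.

By (3.5), off the diagonal we have
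$$c'_{ij}=c_{ij}+O(\|\mathbf C\|_{\sf op}/N),\qquad a'_{k\ell}=a_{k\ell}+\alpha_k+\alpha'_\ell,$$
with $\alpha_k,\alpha'_\ell=O(1)$. So $V_p\lesssim\|\mathbf C\|_{\sf F}^2$ and $\|\mathbf C'\|_{\sf op}\lesssim\|\mathbf C\|_{\sf op}$.

Take $L=1$. We have $f[u,v]=\langle\mathbf C'^\top u\mathbf A',v\rangle$, and $\|u\mathbf A'\|_{\sf F}\lesssim\sqrt{pN}$ for all $u\in\mathcal U$. Hence $f[u,v]\lesssim p\|\mathbf C\|_{\sf op}$ when $v\in\mathcal G_p$, and symmetrically when $u\in\mathcal G_p$.

If $u,v\in\mathcal M_p$, then (3.2) lets us assume, at the cost of a factor $16$, that they are line-disjoint. Both then lie in one permutation $\sigma$, and
$$f[u,v]=\mathbf x^\top(\mathbf C\circ\mathbf A^\sigma)\mathbf y+O(p\|\mathbf C\|_{\sf op}),$$
with $\mathbf x,\mathbf y$ as in the definition of $\kappa_p$. Thus $\Lambda_p\lesssim\sqrt p\,\|\mathbf C\|_{\sf F}+p\|\mathbf C\|_{\sf op}+\kappa_p$, and Theorem 2.2 applies. ∎

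## 4 Proofs of auxiliary lemmas

### 4.1 Proof of Lemma 3.1

It suffices to treat real kernels. The orthogonal complement of the canonical kernels is spanned by three families:

- differences between a kernel and a permutation of its arguments;
- point masses at tuples with two cells on a line;
- kernels that do not depend on one of the $2m$ indices.

In each case the statistic is a polynomial of degree less than $m$ in $P_\pi$. Such a polynomial is a statistic of order $m-1$, because the entries of $P_\pi$ sum to $N$. Existence follows by induction, since canonical statistics have mean zero.

For uniqueness, suppose $d$ is canonical of order $m$ and $Q_d$ coincides with a polynomial of lower degree. View $d$ as an operator on $(\mathbb R^N)^{\otimes m}$, with entries indexed by $(\mathbf i,\mathbf k)$.

The commutant of $\{P_\sigma^{\otimes m}\}$ is spanned by the indicator matrices of the conditions "$(\mathbf i,\mathbf k)$ is constant on each block of a given partition of the $2m$ positions". If the partition pairs the positions of $\mathbf i$ with those of $\mathbf k$, this matrix permutes the tensor factors and commutes with $d$ by symmetry. Otherwise, on each side, either two positions share a block or some position forms a block by itself. Both products with $d$ then vanish, because $d$ is off-diagonal and degenerate.

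By the double commutant theorem, $d=\sum_\sigma\alpha(\sigma)P_\sigma^{\otimes m}$ for some scalars $\alpha(\sigma)$. Thus $\sum_\sigma\alpha(\sigma)Q_v(\sigma)=\langle v,d\rangle$ for every kernel $v$ of order $m$. By assumption, $Q_d=Q_v$ for some $v$ that does not depend on its last cell. Hence $\langle d,d\rangle=\langle v,d\rangle=0$. ∎

### 4.2 Proof of Lemma 3.2

Put $\kappa=e^4L=e^{2\lambda}$. Let $n_H$ be the number of nonzero entries of $X_H$, and let $\bar n=\mathrm E_\nu n_H\ge\kappa|H|/N$. By (3.1) on the subgrid,
$$\mathrm Ee^{\lambda n_H}\le\exp(\kappa|H|/N)\le e^{\bar n}.$$
Jensen's inequality gives $\lambda\bar n\le h+\bar n$, so $\bar n\le h$ because $\lambda\ge2$. Thus $\mathrm E_\nu e^{\lambda n_H}\le e^{2h}$, and $(\mathrm E_\nu n_H^2)^{1/2}\le(2h+2)/\lambda$. This gives the stated bound for $X_H$, and hence for $\mathrm E_\nu X_H$.

The array $u=\mathrm E_\nu X_{H^c}$ satisfies $\|u\|_\infty\le\kappa/N$. Let $f=Nu/\kappa$. Since $\cosh2t\le1+3t^2$ on $[-1,1]$, (3.1) gives $\mathrm Ee^{\langle f,X\rangle}\le\exp(3\|f\|_{\sf F}^2/N)$. By Jensen's inequality,
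$$\langle f,u\rangle\le h+3\|f\|_{\sf F}^2/N,$$
so $N\|u\|_{\sf F}^2\le2\kappa h$. As $\kappa\lambda\lesssim L^2$, we obtain $\|u\|_{\mathcal U}\lesssim1+\sqrt{h/(p\lambda)}$.

Finally, let $g_i$ be the density of $\nu_i$. By (3.1), $\mathrm E\prod_ig_i(X_i)^{1/2}\le1$. Hence
$$\tfrac12\sum_i\mathrm{KL}(\nu_i\,\|\,\mathrm{unif})=\mathrm E_\nu\log\prod_ig_i(X_i)^{1/2}\le h.$$
This last step is the usual duality of Carlen and Cordero-Erausquin (2009). ∎

### 4.3 Proof of Lemma 3.3

Let $\mathcal E$ be an event of probability $e^{-h}$ determined by $(X,Y)$. Put $\mu=\mathrm P(\cdot\mid\mathcal E)$ and $z=1+h/(p\lambda)$. Let $\Theta$ be the right side of the bilinear bound. We prove that
$$\mathrm E_\mu b[X]\lesssim z\max_{\mathcal U}b[u],\qquad\mathrm E_\mu d[X,Y]\lesssim z^2\Theta.\tag{4.1}$$
This suffices. Taking $\mathcal E=\{d[X,Y]\ge t\}$ and using symmetry gives
$$\mathrm P(|d[X,Y]|>Kz^2\Theta)\le2e^{-(z-1)p\lambda}\qquad\text{for all }z\ge1,$$
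which integrates to the moment bound. The linear case is the same. The first inequality in (4.1) is immediate from Lemma 3.2. For the second, assume $d\ne0$.

**Step 1: Pinning.** Independently of $(X,Y)$, choose a uniform ordering $j_1,\dots,j_N$ of the rows and a uniform $s\in\{0,\dots,\lceil N/2\rceil-1\}$. Let $S=\{j_1,\dots,j_s\}$ and $\mathcal F=\sigma(S,(Y_j)_{j\in S})$. Let $Y'$ be $Y$ with the rows in $S$ set to zero. Every row avoids $S$ with the same probability $\alpha\ge1/2$, so
$$\alpha\,\mathrm E_\mu d[X,Y]=\mathrm E_\mu d[X,Y'].$$

For any $\sigma$-field $\mathcal A$, the law $\mu(\cdot\mid\mathcal A)$ has density at most $e^{h_{\mathcal A}}$ with respect to $\mathrm P(\cdot\mid\mathcal A)$, where $h_{\mathcal A}=-\log\mathrm P(\mathcal E\mid\mathcal A)$. Moreover,
$$\mu(h_{\mathcal A}>h+t)=e^h\,\mathrm E\big[e^{-h_{\mathcal A}}\mathbf 1_{h_{\mathcal A}>h+t}\big]\le e^{-t}.\tag{4.2}$$

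Let $I_{ij}$ be the mutual information of $X_i$ and $Y_j$ under $\mu(\cdot\mid\mathcal F)$. Let $I(\cdot\,;\cdot)$ denote mutual information under $\mu$. Given $S$, the row $j_{s+1}$ is uniform outside $S$, so the chain rule gives
$$\mathrm E_\mu\sum_{j\notin S}I_{ij}\le\frac N{\lceil N/2\rceil}\,\mathrm E\sum_{r<\lceil N/2\rceil}I(X_i;Y_{j_{r+1}}\mid Y_{j_1},\dots,Y_{j_r})\le2I(X_i;Y).$$
The expectation in the middle is over the ordering. Also $I(X_i;Y)\le\mathrm E_\mu\mathrm{KL}(\mu(X_i\in\cdot\mid Y)\,\|\,\mathrm{unif})$. By Lemma 3.2 and (4.2),
$$\mathrm E_\mu\sum_i\sum_{j\notin S}I_{ij}\le4(h+1)\le4zp\lambda.\tag{4.3}$$

**Step 2: Likely cells.** Under $\mathrm P(\cdot\mid\mathcal F)$, the matrices $X$ and $Y'$ are independent and uniform, the latter on a subgrid of side at least $N/2$. Let $H$ and $H'$ be the sets of Lemma 3.2 for $X$ and $Y'$ under $\mu(\cdot\mid\mathcal F)$. They are $\mathcal F$-measurable. By that lemma and (4.2), the $\mathcal U$-norms of
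$$X_H,\quad Y'_{H'},\quad\mathrm E_\mu[X\mid\mathcal F],\quad\mathrm E_\mu[Y'\mid\mathcal F],\quad\mathrm E_\mu[X\mid S,Y],\quad\mathrm E_\mu[Y'\mid\mathcal F,X]$$
are all $O(z)$ in $L_2(\mu)$. Split
$$d[X,Y']=d[X_H,Y']+d[X_{H^c},Y'_{H'}]+d[X_{H^c},Y'_{H'^c}].$$
Condition the first term on $(\mathcal F,X)$ and the second on $(S,Y)$. Since $d[u,v]\le\Gamma(d)\|u\|_{\mathcal U}\|v\|_{\mathcal U}$, the Cauchy–Schwarz inequality shows that both have mean $\lesssim z^2\Gamma(d)$.

**Step 3: The remaining cells.** Given $\mathcal F$, the third term is $\sum_i\sum_{j\notin S}f_{ij}(X_i,Y_j)$, where $f_{ij}$ is the contribution of rows $i$ and $j$ and $|f_{ij}|\le\|d\|_\infty$. Let $\mathrm E_\otimes$ denote expectation under the product of the conditional laws of $X_i$ and $Y_j$. For $0<\tau\le\lambda/\|d\|_\infty$, the variational formula for relative entropy and the inequality $e^t\le1+t+t^2e^{|t|}$ give
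$$\mathrm E_\mu[f_{ij}\mid\mathcal F]\le\frac{I_{ij}+\log\mathrm E_\otimes e^{\tau f_{ij}}}\tau\le\frac{I_{ij}}\tau+\mathrm E_\otimes f_{ij}+\tau e^\lambda\,\mathrm E_\otimes f_{ij}^2.$$

The middle terms sum to $d\big[\mathrm E_\mu[X\mid\mathcal F]_{H^c},\mathrm E_\mu[Y'\mid\mathcal F]_{H'^c}\big]$, whose mean is $\lesssim z^2\Gamma(d)$ by Step 2. By the definition of $H$ and $H'$,
$$\sum_{i,j}\mathrm E_\otimes f_{ij}^2\le e^8L^2v,\qquad v=\|d\|_{\sf F}^2/N^2.$$
Take $\tau=\lambda/(\|d\|_\infty+L^2\sqrt{v/p})$. By (4.3), the first and last terms have total mean at most
$$4z\big(p\|d\|_\infty+L^2\sqrt{pv}\big)+e^8\lambda e^\lambda\sqrt{pv}\lesssim z\Theta,$$
because $\lambda e^\lambda\le e^4L$. This proves (4.1). ∎

### 4.4 Proof of Lemma 3.4

The right side of (3.5) has zero diagonal, and direct summation shows that its line sums vanish. Off the diagonal, it differs from $M$ by a function of $i$ plus a function of $j$. So it equals $\Pi M$. Since $\Pi$ commutes with transposition, the description of $d$ follows from Lemma 3.1.

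If $M$ has zero line sums, then
$$\sum_{j\ne i}M_{ij}=\sum_{j\ne i}M_{ji}=-M_{ii},\qquad\sum_{j\ne j',\ j,j'\ne i}M_{jj'}=2M_{ii}-\operatorname{tr}M.$$
Apply these identities to both pairs of indices of a degenerate $w$. Modulo a function of $i$ plus a function of $k$,
$$\mathrm E[Q_w\mid\pi(i)=k]\equiv\Big(1+\frac3{N-1}+\frac4{(N-1)(N-2)}\Big)w(i,i,k,k)=\frac{N^2\,w(i,i,k,k)}{(N-1)(N-2)}.$$
The same identities give $\mathrm E[Q_d\mid\pi(i)=k]=0$, while $\mathrm E[Q_b\mid\pi(i)=k]=\frac N{N-1}b(i,k)$. Doubly centering both sides gives $b=\frac N{N-2}\xi$. ∎
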